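\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fr}{\mathfrak}
\def\A{\mathbb A}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\calo{\mathcal O}\def\calw{\mathcal W}\def\calm{\mathcal M}
\def\GL{\mathrm{GL}}\def\Ad{\mathrm{Ad}}\def\Aut{\mathrm{Aut}}\def\Hom{\mathrm{Hom}}
\def\ram{\mathrm{ram}}\def\Lalg{L^{\mathrm{alg}}}\def\eps{\varepsilon}

\title[Adjoint $L$-values and congruences by positivity]{Adjoint $L$-values and congruences for $\GL(n)$ over a number field: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
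\maketitle
\tableofcontents

\section{\bf Introduction}

A theorem of Hida \cite{Hi} says that, with finitely many explicit exceptions, a prime dividing the normalized adjoint $L$-value of an elliptic newform is the modulus of a congruence between that form and another one. After work of Urban, Hida, Ghate, Dimitrov and Namikawa on $\GL(2)$, Balasubramanyam and Raghuram \cite{BR} established such a theorem for $\GL(n)$ over an arbitrary number field. They express the $L$-value as a cup product divided by local factors, and the hardest part of their work is to show that these factors are not zero. At real places this takes an analysis of $K$-types modelled on Sun \cite{Sun}, and at ramified places an explicit evaluation. This article gives a short proof of both main theorems of \cite{BR}. We take the top-degree class in the cup product to be the Hodge star of the bottom-degree class. The integrands are then nonnegative, so no local factor can vanish, and the Rankin--Selberg computation reduces to Parseval's identity and a Riemann sum.

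\medskip

To state the theorems, fix a number field $F$, with ad\`ele ring $\A$, and put $G=\GL_n/F$ with $n\ge2$. Let $\pi$ be a cohomological cuspidal automorphic representation of $G(\A)$, of weight $\lambda$ and conductor $\fr n$, with contragredient $\tilde\pi$ and rationality field $\Q(\pi)$. Put $L(s,\Ad^0,\pi)=L(s,\pi\times\tilde\pi)/\tilde\zeta_F(s)$, where numerator and denominator include their archimedean factors. Let $\eps$ be a permissible signature for $\pi$, and put $\tilde\eps=(-1)^{n-1}\eps$. We write $\fr p^\eps(\pi)$ and $\fr q^{\tilde\eps}(\tilde\pi)$ for the Betti--Whittaker periods in bottom and top degree. Given a prime $p$, identify $\overline\Q_p$ with $\C$, and take a finite extension $E/\Q_p$ containing all conjugates of $F$ and of $\Q(\pi)$. Its ring of integers is $\calo$, with maximal ideal $\wp$. Integral cohomology then fixes the periods up to $\calo^\times$; these are the \emph{refined} periods. The definitions are recalled in \S\ref{sec:coh}.

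\begin{thm}\label{thm:A}
There are nonzero constants $\omega_F$, $\fr p_\ram(\pi)$ and $\fr p_\infty(\pi)$, determined respectively by $F$, by the ramified components of $\pi$, and by $\pi_\infty$, for which
$$
\Lalg(1,\Ad^0,\pi,\eps):=\frac{L(1,\Ad^0,\pi)}{\omega_F\,\fr p_\ram(\pi)\,\fr p_\infty(\pi)\,\fr p^\eps(\pi)\,\fr q^{\tilde\eps}(\tilde\pi)}
$$
satisfies $\sigma(\Lalg(1,\Ad^0,\pi,\eps))=\Lalg(1,\Ad^0,{}^\sigma\pi,\eps)$ for every $\sigma\in\Aut(\C)$. This number therefore lies in $\Q(\pi)$. When formed with the refined periods, it lies in $\calo$.
\end{thm}

The closest earlier argument is that of Grobner, Harris and Lapid \cite[\S5]{GHL}. They prove rationality for conjugate self-dual representations over CM fields and note that their method is general; they do not treat integrality or congruences. Their proof also avoids $K$-types. It uses the nondegeneracy of the Poincar\'e pairing on cuspidal cohomology, together with the factorization of the Petersson product into invariant pairings on local Whittaker models, which comes from the residue of an Eisenstein series. Our proof of Thm.\,\ref{thm:A} needs neither Poincar\'e duality, nor those local pairings, nor any analytic continuation. From Rankin--Selberg theory it takes only the unramified computation and the finiteness at $s=1$ of the local integrals and $L$-factors.

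The individual tools are classical. Hida \cite{Hi} paired a holomorphic form with its complex conjugate. The Hodge star on relative Lie algebra complexes is standard \cite[Ch.\,II]{BW}, and Prasanna and Venkatesh \cite{PV} compare norms of harmonic forms with adjoint $L$-values. Lemma \ref{lem:parseval} is the $L^2$ form of the unfolding of Jacquet and Shalika \cite{JS}, and Riemann sums are used as in Siegel \cite{Si}.

\medskip

For the second theorem, call an automorphic representation $\pi'$, unramified outside $\fr n$, \emph{congruent} to $\pi$ if at each prime $\fr l\nmid p\fr n$ the elementary symmetric functions of their Satake parameters agree modulo $\wp$ (after enlarging $E$ if necessary).

\begin{thm}\label{thm:B}
Let $S_1,S_2,S_3$ be the finite sets of rational primes defined in \S\ref{sec:primes}. Use the refined periods, and assume that $v_\wp(\Lalg(1,\Ad^0,\pi,\eps))>0$.
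\begin{enumerate}
\item If $p\notin S_1$, then $\pi$ is congruent to some $\pi'\not\simeq\pi$.
\item If $p\notin S_2$, then $\pi$ is congruent to some $\pi'$ that is not an $\Aut(\C)$-conjugate of $\pi$.
\item If $p\notin S_3$, then $\pi$ is congruent to some conjugate $\pi'={}^\sigma\pi\not\simeq\pi$.
\end{enumerate}
In each case $\pi'$ occurs in the inner cohomology of the same weight and level as $\pi$, and it is cuspidal when $\lambda$ is regular.
\end{thm}

Parts (2) and (3) are stated in \cite{BR} for parallel weights, a hypothesis we do not need. The proof there goes through discriminants, two congruence modules and the Deligne--Serre lemma. Fong \cite{Fo}, building on \cite{BR}, works with congruence ideals. We instead remove the unwanted Hecke eigensystems one at a time, a familiar device (compare \cite[\S2]{MW}). This also gives a lower bound for the total depth of the congruences, of the kind studied in \cite{BKK}.

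The sets $S_i$ are those of \cite[\S4.2]{BR}, with two corrections. That section uses integral Poincar\'e duality although the space may be an orbifold, and it splits a lattice according to signatures. We also exclude the primes at which one of these two steps fails. The first can fail only if $p$ divides the order of an isotropy group. The second can fail only if $p=2$, and Rem.\,\ref{rem:final} shows that this exclusion is necessary.

\bigskip
\section{\bf Rankin--Selberg integrals with nonnegative integrands}

\subsection{Whittaker functions and local integrals}\label{sec:local}

Let $N\subset G$ be the upper triangular unipotent subgroup, $e=(0,\dots,0,1)$, and $P$ the stabilizer of $e$. The standard character $\psi$ of $F\backslash\A$ gives the character $\psi(u)=\psi(\sum u_{j,j+1})$ of $N(\A)$. Put $d=n[F:\Q]$. For $y>0$ let $z_y\in G_\infty=G(F\otimes\R)$ be the scalar $y^{1/d}$, so that $|\det z_y|=y$. These scalars form a group $A$, with measure $dy/y$. We identify $[G]=G(F)A\backslash G(\A)$ with $G(F)\backslash G(\A)^1$, where $G(\A)^1$ is the kernel of $|\det|$. The groups $G(\calo_v)$ and $N(\calo_v)$, and the ad\`elic quotients of unipotent groups, have volume one. The measure on $G_\infty$ is fixed in \S\ref{sec:setup}.

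Let $K_f=\{g\in G(\hat\calo_F): eg\equiv e \bmod \fr n\}$. Choose a finite id\`ele $\delta$ generating the different, and put $a=\mathrm{diag}(\delta^{1-n},\dots,\delta^{-1},1)$, with $a_\infty=1$. Left translation by $a_v$ turns $\psi_v$-Whittaker functions into Whittaker functions for an unramified character. By \cite{JPSS,Ma}, the space $\pi_f^{K_f}$ is a line, spanned in the Whittaker model $\calw(\pi_f,\psi)$ by the \emph{essential vector} $W_f=\otimes W_v$, normalized by $W_v(a_v)=1$.

Let $w\in\R$ be such that $\pi\otimes|\det|^{-w/2}$ is unitary. For a function $\phi$ on $G(\A)$, or on one of its local factors, put
$$
\phi^*(g)=\overline{\phi(g)}\,|\det(a^{-1}g)|^{-w}.
$$
The complex conjugate of a unitary representation is its contragredient. So $*$ carries the cusp forms of $\pi$ onto those of $\tilde\pi$, and their $\psi$-Whittaker functions to the corresponding $\psi^{-1}$-Whittaker functions. The function $W_f^*$ is $K_f$-fixed and $W_v^*(a_v)=1$, so it is the essential vector of $\tilde\pi_f$.

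Fix finitely many $W_{\infty,i}\in\calw(\pi_\infty,\psi)$, not all zero; archimedean vectors are always taken finite under the standard maximal compact subgroup $C_\infty$. Let $\Phi_\infty(x)=\exp(-|x|^2)$ on $(F\otimes\R)^n\cong\R^d$, let $\Phi_v$ be the characteristic function of $\calo_v^n$ for finite $v$, and let $\Phi$ be their product. Treating the archimedean places together as one place $\infty$, define
$$
\rho_\infty=\sum_i W_{\infty,i}W_{\infty,i}^*,\qquad \rho_v(g)=(W_vW_v^*)(a_vg)\quad(v\text{ finite}),
$$
$$
Z_v(s)=\int_{N_v\backslash G_v}\rho_v(g)\,\Phi_v(eg)\,|\det g|^s\,dg\qquad(s\in\R).
$$
Each integrand is continuous, nonnegative and not identically zero. Hence
\begin{equation}\label{eq:pos}
Z_v(s)>0\quad\text{for every $v$, including $v=\infty$.}
\end{equation}
This is the only local nonvanishing statement we need. Write $L_v(s)=L(s,\pi_v\times\tilde\pi_v)$. We quote two facts about generic representations that are unitary up to a twist \cite[\S\S1--3]{JS}, \cite{Co}.
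\begin{itemize}
\item[(L1)] For $s\ge1$ the integral $Z_v(s)$ is finite, hence continuous in $s$, and $L_v(s)$ is finite and nonzero.
\item[(L2)] For finite $v\nmid\fr n$ one has $Z_v(s)=L_v(s)$, as power series in $q_v^{-s}$.
\end{itemize}

\subsection{An integral formula for $L(1,\Ad^0,\pi)$}

Let $\varphi_i$ be the cusp form in $\pi$ with Whittaker function $W_{\infty,i}W_f$. The function $f=\sum_i\varphi_i\varphi_i^*$ on $[G]$ is nonnegative and rapidly decreasing. We evaluate in two ways the integral
$$
I(s)=\int_{G(F)\backslash G(\A)}f(g)\,\theta(g)\,|\det g|^s\,dg,\qquad \theta(g)=\sum_{x\in F^n\setminus\{0\}}\Phi(xg).
$$

\begin{lemma}\label{lem:riemann}
The integral $I(s)$ is finite for $s>1$, and $\lim_{s\downarrow1}(s-1)I(s)=\hat\Phi(0)\int_{[G]}f$. Here $\hat\Phi(0)=\int_{\A^n}\Phi$, for the measure giving $F^n\backslash\A^n$ volume one.
\end{lemma}

\begin{proof}
We have $I(s)=\int_0^\infty J(y)y^{s-2}\,dy$, where $J(y)=\int_{[G]}f(g)\,y\,\theta(z_yg)\,dg$. For fixed $g\in G(\A)^1$, the quantity $y\,\theta(z_yg)$ is a Riemann sum, and tends to $\hat\Phi(0)$ as $y\to0$. When $g$ lies in a Siegel set, $g_f$ stays in a compact set, so the vectors $x$ contributing to $\theta(z_yg)$ lie in a fixed lattice $\Gamma\subset\R^d$. With $r=y^{1/d}/\|g_\infty^{-1}\|$ we get, for every $k\ge1$,
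$$
\theta(z_yg)\le\sum_{x\in\Gamma\setminus\{0\}}\exp(-r^2|x|^2)\ll_k r^{-kd}=y^{-k}\|g_\infty^{-1}\|^{kd}.
$$
Since $f$ decreases rapidly, $J(y)\ll_k y^{1-k}$, which proves finiteness. Dominated convergence, with $k=1$, gives $J(y)\to\hat\Phi(0)\int_{[G]} f$ as $y\to0$. As $s\downarrow1$, the integral over $y\ge1$ stays bounded, while $(s-1)y^{s-2}dy$ is a probability measure on $(0,1]$ that concentrates at $0$.
\end{proof}

\begin{lemma}\label{lem:parseval}
Let $\varphi$ be a cusp form with Whittaker function $W$. If $h\ge0$ is continuous on $G(\A)$ and left invariant under $P(F)$ and $N(\A)$, then
$$
\int_{P(F)\backslash G(\A)}|\varphi|^2h=\int_{N(\A)\backslash G(\A)}|W|^2h .
$$
\end{lemma}

\begin{proof}
Embed $\GL_j$ in the upper left corner of $G$, and let $P_j=\GL_{j-1}\ltimes Y_j$ be its subgroup with last row $(0,\dots,0,1)$. Let $N_j=Y_{j+1}\cdots Y_n$, and put $\varphi_j(g)=\int_{N_j(F)\backslash N_j(\A)}\varphi(ug)\psi(u)^{-1}du$. Then $\varphi_n=\varphi$, $\varphi_1=W$, and $\varphi_j$ is left $P_j(F)$-invariant. For $j\ge2$, expand $\varphi_j$ along the compact abelian group $Y_j(F)\backslash Y_j(\A)$. The constant term is zero by cuspidality, and the nontrivial characters form one $\GL_{j-1}(F)$-orbit, with stabilizer $P_{j-1}(F)$. Parseval's identity gives
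$$
\int_{Y_j(F)\backslash Y_j(\A)}|\varphi_j(ug)|^2\,du=\sum_{\gamma\in P_{j-1}(F)\backslash\GL_{j-1}(F)}|\varphi_{j-1}(\gamma g)|^2 .
$$
By Tonelli's theorem, $\int_{P_j(F)N_j(\A)\backslash G(\A)}|\varphi_j|^2h$ is therefore independent of $j$.
\end{proof}

\begin{proposition}\label{prop:norm}
For a constant $\omega_F>0$ depending only on $F$ and $n$,
$$
\int_{[G]}f=\frac{L(1,\Ad^0,\pi)}{\omega_F}\prod_{v\mid\fr n\infty}\frac{Z_v(1)}{L_v(1)} .
$$
\end{proposition}

\begin{proof}
As $F^n\setminus\{0\}\cong P(F)\backslash G(F)$, we have $I(s)=\int_{P(F)\backslash G(\A)}f(g)\Phi(eg)|\det g|^sdg$. Apply Lemma \ref{lem:parseval} to each $\varphi_i$, and then replace $g$ by $ag$. This leaves $eg$ unchanged and multiplies the measure on $N(\A)\backslash G(\A)$ by a constant $\kappa>0$. By monotone convergence and (L2), for $s>1$,
$$
I(s)=\kappa|\det a|^s\prod_vZ_v(s)=\kappa|\det a|^s\,\tilde\zeta_F(s)\,L(s,\Ad^0,\pi)\prod_{v\mid\fr n\infty}\frac{Z_v(s)}{L_v(s)} .
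$$
Multiply by $s-1$ and let $s\downarrow1$. Lemma \ref{lem:riemann}, (L1) and \eqref{eq:pos} give the formula, with $\omega_F=\hat\Phi(0)\big/\big(\kappa|\det a|\operatorname{Res}_{s=1}\tilde\zeta_F(s)\big)$.
\end{proof}

\bigskip
\section{\bf Periods and the cup product}\label{sec:coh}

\subsection{The cohomological set-up}\label{sec:setup}

Put $K_\infty=C_\infty A$ and $X=G(F)\backslash G(\A)/K_\infty^\circ K_f$. Let $\fr g$ and $\fr k$ be the real Lie algebras of $G_\infty$ and $K_\infty$. A generator $\nu$ of the top exterior power of $(\fr g/\fr k)^\vee$ gives a volume form on $X$, and so an orientation. On $G_\infty/A$ we use the measure built from $\nu$ and the probability measure of $C_\infty^\circ$. The generic stabilizer of $G(F)$ on $G(\A)/K_\infty^\circ K_f$ is the finite central group $F^\times\cap K_\infty^\circ K_f$. So for integrable functions $\phi$ on $X$,
\begin{equation}\label{eq:measure}
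\int_X\phi\,\nu=c(\fr n)\int_{[G]}\phi,\qquad c(\fr n)=|F^\times\cap K_\infty^\circ K_f|\cdot[G(\hat\calo_F):K_f].
\end{equation}

Let $M$ be the algebraic representation of highest weight $\lambda$, and let $\calm$ and $\calm^\vee$ be the sheaves on $X$ attached to $M$ and its dual. Inner cohomology $H_!$ is the image of $H_c$ in $H$. If $F$ has $r_1$ real and $r_2$ complex places, put $b=r_1\lfloor n^2/4\rfloor+r_2n(n-1)/2$ and $t=\dim X-b$, and set
$$
V=H^b_!(X,\calm),\qquad\tilde V=H^t_!(X,\calm^\vee).
$$
For $\fr l\nmid\fr n$ and $1\le j\le n$, let $T_{\fr l,j}$ be the usual Hecke operator. We use the following standard facts.
\begin{itemize}
\item[(C1)] The space $V$ is a direct sum of simultaneous eigenspaces $V_{\pi'}$ for the $T_{\fr l,j}$. Each belongs to a discrete automorphic representation $\pi'$ with $K_f$-fixed vectors, which is determined by almost all of its eigenvalues. For cuspidal $\pi'$ one has $V_{\pi'}=H^b(\fr g,K_\infty^\circ;M\otimes\pi'_\infty)\otimes(\pi'_f)^{K_f}$. The same holds for $\tilde V$. See \cite[\S3.5]{Cl} and \cite[Ch.\,3]{HR}, or the summary in \cite[\S2.3]{Fo}. If $\lambda$ is regular, every $\pi'$ that occurs is cuspidal \cite{Sc}.
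\item[(C2)] The $(\fr g,K_\infty^\circ)$-complexes of $M\otimes\pi_\infty$ and $M^\vee\otimes\tilde\pi_\infty$ have zero differential \cite[II.3.1]{BW}. Each character $\eps$ of $K_\infty/K_\infty^\circ$ occurs at most once in $H^b(\fr g,K_\infty^\circ;M\otimes\pi_\infty)$ \cite[Lemme 3.14]{Cl}. Those which occur are the \emph{permissible signatures}, and each gives a line $V_{\pi,\eps}\subset V_\pi$.
\item[(C3)] The cup product $\langle\ ,\ \rangle:V\times\tilde V\to\C$ of classes represented by cuspidal differential forms is the integral over $X$ of their exterior product \cite[\S5]{Bo}.
\end{itemize}

Let $R\subset\calo$ be the ring of integers of the field generated by all conjugates of $F$ and $\Q(\pi)$. Fix an integral model of $M$ over $R$, and take the dual lattice in $M^\vee$. These define sheaves $\calm_R$ and $\calm_R^\vee$, whose cohomology groups are finitely generated and commute with the flat base changes to $\calo$, $E$ and $\C$. Let $\Lambda\subset V$ and $\tilde\Lambda\subset\tilde V$ be the images of $H_c^b(X,\calm_R)$ and $H_c^t(X,\calm_R^\vee)$. A subscript $\calo$ denotes $\otimes_R\calo$. The oriented orbifold $X$ is a manifold outside codimension two, so it has an integral fundamental class. Consequently
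\begin{equation}\label{eq:cup}
\langle\Lambda_\calo,\tilde\Lambda_\calo\rangle\subset\calo,\qquad \sigma\langle x,\tilde x\rangle=\langle\sigma x,\sigma\tilde x\rangle\quad(\sigma\in\Aut(\C)).
\end{equation}
Here $\sigma$ acts on the coefficients, taking weight $\lambda$ to weight ${}^\sigma\lambda$.

\subsection{The two classes and their periods}\label{sec:periods}

Put $U=\wedge^b(\fr g/\fr k)^\vee\otimes M$ and $\tilde U=\wedge^t(\fr g/\fr k)^\vee\otimes M^\vee$. Exterior product is a perfect pairing $U\times\tilde U\to\C\nu$. Choose a $C_\infty$-invariant hermitian inner product on $U$, an orthonormal basis $\eta_i$, and the dual basis $\eta_i^*$ of $\tilde U$, so that $\eta_i\wedge\eta_j^*=\delta_{ij}\nu$. The following statement is proved in \S\ref{sec:star}.

\begin{proposition}\label{prop:star}
The rule $\xi=\sum\eta_i\otimes W_{\infty,i}\mapsto\xi^*=\sum\eta_i^*\otimes W_{\infty,i}^*$ defines a conjugate-linear bijection
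$$
H^b(\fr g,K_\infty^\circ;M\otimes\calw(\pi_\infty,\psi))(\eps)\longrightarrow H^t(\fr g,K_\infty^\circ;M^\vee\otimes\calw(\tilde\pi_\infty,\psi^{-1}))(\tilde\eps).
$$
\end{proposition}

For each pair $(\pi_\infty,\eps)$ fix a generator $\xi$ of the line on the left, and use $\xi^*$ as generator on the right. From now on the functions $W_{\infty,i}$ of \S\ref{sec:local} are the components of $\xi$. By \eqref{eq:pos} and (L1) we may scale $\xi$ so that $Z_\infty(1)=1$. Under (C1), the tensors $\xi\otimes W_f$ and $\xi^*\otimes W_f^*$ become the classes
$$
\vartheta=\Big[\sum\eta_i\otimes\varphi_i\Big]\in V,\qquad\tilde\vartheta=\Big[\sum\eta_i^*\otimes\varphi_i^*\Big]\in\tilde V .
$$

For $\sigma\in\Aut(\C)$, the conjugate ${}^\sigma\pi$ is cuspidal of weight ${}^\sigma\lambda$ and conductor $\fr n$ \cite[Th\'eor\`eme 3.13]{Cl}. On Whittaker models of finite parts, $\sigma$ acts by ${}^\sigma W(g)=\sigma(W(t_\sigma g))$ for a certain diagonal matrix $t_\sigma\in K_f$. As $t_\sigma$ commutes with $a$, this action takes essential vectors to essential vectors. The Betti--Whittaker periods are by definition nonzero scalars for which the maps $W\mapsto[\xi\otimes W]/\fr p^\eps(\pi)$ and $\tilde W\mapsto[\xi^*\otimes\tilde W]/\fr q^{\tilde\eps}(\tilde\pi)$, taken for all conjugates of $\pi$, commute with $\Aut(\C)$; see \cite[\S3]{RS}, and \cite{CCDR} for a recent account in both degrees. Thus $\vartheta^\circ=\vartheta/\fr p^\eps(\pi)$ and $\tilde\vartheta^\circ=\tilde\vartheta/\fr q^{\tilde\eps}(\tilde\pi)$ satisfy
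\begin{equation}\label{eq:periods}
\sigma\,\vartheta^\circ(\pi,\eps)=\vartheta^\circ({}^\sigma\pi,\eps),\qquad\sigma\,\tilde\vartheta^\circ(\pi,\eps)=\tilde\vartheta^\circ({}^\sigma\pi,\eps).
\end{equation}
In particular both classes are rational over $E$. The refined periods are the $E^\times$-multiples of these periods for which $\vartheta^\circ$ generates $\Lambda_\calo\cap\C\vartheta$ and $\tilde\vartheta^\circ$ generates $\tilde\Lambda_\calo\cap\C\tilde\vartheta$.

\subsection{The main theorem on adjoint $L$-values}

Take $\omega_F$ from Prop.\,\ref{prop:norm}, and put
$$
\fr p_\infty(\pi)=\frac{L_\infty(1)}{Z_\infty(1)}=L_\infty(1),\qquad\fr p_\ram(\pi)=\frac1{c(\fr n)}\prod_{v\mid\fr n}\frac{L_v(1)}{Z_v(1)} .
$$
These numbers are finite and nonzero by \eqref{eq:pos} and (L1), and they depend only on the local data named in Thm.\,\ref{thm:A}.

\begin{theorem}\label{thm:value}
With these constants, $\Lalg(1,\Ad^0,\pi,\eps)=\langle\vartheta^\circ,\tilde\vartheta^\circ\rangle\ne0$, and Thm.\,\ref{thm:A} holds.
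\end{theorem}

\begin{proof}
The exterior product of the forms representing $\vartheta$ and $\tilde\vartheta$ is $\sum\varphi_i\varphi_i^*\,\nu=f\nu$. By (C3), \eqref{eq:measure} and Prop.\,\ref{prop:norm},
$$
0<\int_Xf\nu=\langle\vartheta,\tilde\vartheta\rangle=\frac{L(1,\Ad^0,\pi)}{\omega_F\,\fr p_\ram(\pi)\,\fr p_\infty(\pi)} .
$$
Division by the two periods gives the identity. Equivariance follows from \eqref{eq:periods} and the second part of \eqref{eq:cup}. Integrality for the refined periods follows from the first part of \eqref{eq:cup}.
\end{proof}

\begin{remark}
Our choice of generators loses no generality. Replacing $\xi,\xi^*$ by arbitrary generators $\alpha\xi,\alpha'\xi^*$ multiplies the periods by $\alpha,\alpha'$, and the identity persists with $\fr p_\infty(\pi)$ divided by $\alpha\alpha'$. In every case $\Lalg$ is the cup product $\langle\vartheta^\circ,\tilde\vartheta^\circ\rangle$, as it is in \cite[\S3.3.5]{BR}.
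\end{remark}

\bigskip
\section{\bf Hecke operators and cohomological congruences}

\subsection{Some linear algebra}

We now use the refined periods and write $\Lalg=\Lalg(1,\Ad^0,\pi,\eps)$. Let $\Pi$ be the finite set of representations occurring in $V$, and $[\pi]\subset\Pi$ the subset of those conjugate to $\pi$. Enlarge $E$ to contain all Hecke eigenvalues on $V$; the refined periods remain refined. The operators $T=T_{\fr l,j}$ with $\fr l\nmid p\fr n$ preserve $\Lambda_\calo$, so their eigenvalues $\chi_{\pi'}(T)$ lie in $\calo$. For $\pi'\ne\pi$ put
$$
m(\pi')=\min_T\,v_\wp\big(\chi_\pi(T)-\chi_{\pi'}(T)\big),
$$
which is finite by (C1). The eigenvalue $\chi_{\pi'}(T_{\fr l,j})$ is the $p$-adic unit $q_{\fr l}^{j(n-j)/2}$ times the $j$-th elementary symmetric function of the Satake parameters. So $m(\pi')>0$ exactly when $\pi'$ is congruent to $\pi$.

Consider the linear form $\ell=\langle\,\cdot\,,\tilde\vartheta^\circ\rangle$ on $V$. The adjoint of a Hecke operator $[K_fgK_f]$ is $[K_fg^{-1}K_f]$, and the line $\tilde\pi_f^{K_f}$ is dual to $\pi_f^{K_f}$. An element $k\in K_\infty$ multiplies the orientation by $\eps(k)\tilde\eps(k)$, by \eqref{eq:orient} below. Hence
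\begin{equation}\label{eq:eigen}
\ell(Tx)=\chi_\pi(T)\,\ell(x),\qquad\ell(kx)=\eps(k)\,\ell(x).
\end{equation}
In particular $\ell$ vanishes on every eigenspace $V_{\pi',\eps'}$ other than $V_{\pi,\eps}$. For $\pi\in\Sigma\subset\Pi$ put $V_\Sigma=\bigoplus_{\pi'\in\Sigma}V_{\pi'}$ and
$$
\fr a_\Sigma=\ell(\Lambda_\calo\cap V_\Sigma).
$$
This is an ideal of $\calo$, and it contains $\ell(\vartheta^\circ)=\Lalg\neq0$.

\begin{lemma}\label{lem:remove}
If $\pi\in\Sigma_0\subset\Sigma\subset\Pi$, then $v_\wp(\fr a_{\Sigma_0})\le v_\wp(\fr a_\Sigma)+\sum_{\pi'\in\Sigma\setminus\Sigma_0}m(\pi')$.
\end{lemma}

\begin{proof}
By induction assume that $\Sigma\setminus\Sigma_0=\{\pi'\}$, and choose $T$ attaining $m(\pi')$. The operator $T-\chi_{\pi'}(T)$ maps $\Lambda_\calo\cap V_\Sigma$ into $\Lambda_\calo\cap V_{\Sigma_0}$. By \eqref{eq:eigen}, $(\chi_\pi(T)-\chi_{\pi'}(T))\,\fr a_\Sigma\subset\fr a_{\Sigma_0}$.
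\end{proof}

\subsection{The exceptional primes}\label{sec:primes}

Let $\partial X$ be the Borel--Serre boundary, and let $\tilde V_{[\pi]}\subset\tilde V$ be the sum of the eigenspaces of the $\tilde\pi'$ with $\pi'\in[\pi]$. Consider the $R$-modules
\begin{align*}
B&=H^b(\partial X,\calm_R)_{\mathrm{tors}},\\
D&=\operatorname{coker}\big(H^b(X,\calm_R)\to\Hom_R(H^t_c(X,\calm_R^\vee),R)\big),\\
C&=\operatorname{coker}\big(\Lambda\cap V_{[\pi]}\to\Hom_R(\tilde\Lambda\cap\tilde V_{[\pi]},R)\big),\\
Q_\Sigma&=(\Lambda\cap V_\Sigma)\Big/\bigoplus_{\pi'\in\Sigma,\ \eps'}(\Lambda\cap V_{\pi',\eps'})\qquad(\Sigma=\{\pi\}\text{ or }[\pi]).
\end{align*}
They do not depend on $p$, and they are finite. For $D$ this is Poincar\'e duality in characteristic zero. For $C$ it holds because the Gram matrix of the classes $\vartheta(\pi',\eps')$ and $\tilde\vartheta(\pi',\eps')$ is diagonal with nonzero entries, by \eqref{eq:eigen} and Thm.\,\ref{thm:value}. For $Q_\Sigma$ it holds because the eigenlines are rational over the fraction field of $R$. Define
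$$
S_1=\{p: p\text{ divides }|B|\,|D|\,|Q_{\{\pi\}}|\},\qquad S_2=\{p: p\text{ divides }|B|\,|D|\,|Q_{[\pi]}|\},
$$
$$
S_3=S_1\cup\{p: p\text{ divides }|C|\}.
$$
The modules $B$, $Q_{[\pi]}$ and $C$ express the conditions imposed in the three cases of \cite[\S4.2]{BR}, where $D$ and $Q_{\{\pi\}}$ are taken to be zero. Integral Poincar\'e duality \cite[Thm.\,4.8.9]{Ha} gives $D=0$ when $X$ has no orbifold points, and it remains valid in general once the orders of the isotropy groups are inverted. The module $Q_{\{\pi\}}$ is killed by $2^{r_1}$, and is zero when $n$ is odd.

\begin{lemma}\label{lem:ideals}
\begin{enumerate}
\item If $p\nmid|Q_\Sigma|$, then $\fr a_\Sigma=\Lalg\calo$.
\item If $p\nmid|C|$, then $\fr a_{[\pi]}=\calo$.
\item If $p\nmid|B|\,|D|$, then $\fr a_\Pi=\calo$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the lattice $\Lambda_\calo\cap V_\Sigma$ is the sum of its intersections with the eigenlines, and $\ell$ kills all of these except $\calo\vartheta^\circ$.

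The vector $\tilde\vartheta^\circ$ is primitive in $\tilde\Lambda_\calo$, so some linear form $\beta:\tilde\Lambda_\calo\to\calo$ sends it to $1$. In (2), the restriction of $\beta$ to $\tilde\Lambda_\calo\cap\tilde V_{[\pi]}$ is given by pairing with some $x\in\Lambda_\calo\cap V_{[\pi]}$, and then $\ell(x)=1$.

In (3), since $p\nmid|D|$, the pullback of $\beta$ to $H_c^t(X,\calm_\calo^\vee)$ is given by pairing with some $x\in H^b(X,\calm_\calo)$. Over $E$, this class annihilates the kernel of $H_c^t\to H^t$, so it lies in the image of the transposed map $H_c^b\to H^b$. Its restriction to $\partial X$ is therefore torsion, hence zero because $p\nmid|B|$. By the exact sequence $H_c^b(X,\calm_\calo)\to H^b(X,\calm_\calo)\to H^b(\partial X,\calm_\calo)$, the image of $x$ lies in $\Lambda_\calo$, and again $\ell(x)=1$.
\end{proof}

\subsection{The main theorem on congruences}

\begin{theorem}\label{thm:depth}
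The inequality
$$
v_\wp(\Lalg)\le\sum_{\pi'\in\Sigma\setminus\Sigma_0}m(\pi')
$$
holds in each of the following cases.

\smallskip
\noindent{\bf Case I.} $p\notin S_1$ and $(\Sigma_0,\Sigma)=(\{\pi\},\Pi)$.

\noindent{\bf Case II.} $p\notin S_2$ and $(\Sigma_0,\Sigma)=([\pi],\Pi)$.

\noindent{\bf Case III.} $p\notin S_3$ and $(\Sigma_0,\Sigma)=(\{\pi\},[\pi])$.

\smallskip
\noindent Consequently Thm.\,\ref{thm:B} holds.
\end{theorem}

\begin{proof}
In each case Lemma \ref{lem:ideals} gives $\fr a_{\Sigma_0}=\Lalg\calo$ and $\fr a_\Sigma=\calo$, so Lemma \ref{lem:remove} gives the inequality. If its left side is positive, then $m(\pi')>0$ for some $\pi'\in\Sigma\setminus\Sigma_0$. The last assertion of Thm.\,\ref{thm:B} is part of (C1).
\end{proof}

\begin{remark}\label{rem:final}
\begin{enumerate}
\item The factor $|Q_{\{\pi\}}|$ cannot be left out of $S_1$. Take $F=\Q$, $n=2$, $\lambda=0$ and $\fr n=11$. Then $X=Y_1(11)$, $B=D=0$ and $\Pi=\{\pi\}$. The curve $X_1(11)$ is elliptic of discriminant $-11<0$, so complex conjugation exchanges the members of some basis $e_1,e_2$ of $\Lambda=H^1(X_1(11),\Z)$. Thus $\Lalg=\pm\langle e_1+e_2,e_1-e_2\rangle=\pm2$ up to a unit, although there is no other $\pi'$ in $\Pi$.
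\item In \cite[\S4.3]{BR} the commutative Hecke algebra also contains normalized operators at the primes dividing $p\fr n$. The proof above yields congruences for this larger algebra too. Indeed, these operators preserve $\Lambda_\calo$ and satisfy \eqref{eq:eigen}. One removes generalized eigenspaces in Lemma \ref{lem:remove}, using a power of $T-\chi(T)$.
\end{enumerate}
\end{remark}

\bigskip
\section{\bf The Hodge star}\label{sec:star}

At a real place, $k_v\in\mathrm O(n)$ acts on symmetric matrices with determinant $(\det k_v)^{n+1}$. At a complex place, the group $\mathrm U(n)$ is connected. Hence
\begin{equation}\label{eq:orient}
k\nu=o(k)\nu,\qquad o(k)=\prod_{v\text{ real}}(\det k_v)^{n-1}=\eps(k)\tilde\eps(k)\qquad(k\in C_\infty).
\end{equation}

\begin{proof}[\bf Proof of Prop.\,\ref{prop:star}]
By (C2), the two cohomology groups are the $\eps$-eigenspace of $K_\infty$ in $U\otimes\calw(\pi_\infty,\psi)$ and the $\tilde\eps$-eigenspace of $K_\infty$ in $\tilde U\otimes\calw(\tilde\pi_\infty,\psi^{-1})$. The central group $A$ acts on these two tensor products by mutually inverse characters, which are trivial because $\pi$ is cohomological. So only $C_\infty$ matters.

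The conjugate-linear bijection $U\to\tilde U$ with $\eta_i\mapsto\eta_i^*$ is characterized by $\eta'\wedge\eta^*=(\eta',\eta)\,\nu$. Since the inner product is invariant, \eqref{eq:orient} gives $k(\eta^*)=o(k)(k\eta)^*$ for $k\in C_\infty$. The conjugate-linear bijection $W\mapsto W^*$ commutes with $C_\infty$. Their tensor product is therefore a bijection satisfying $k(\xi^*)=o(k)(k\xi)^*$. As $\eps$ is real valued, it maps the $\eps$-eigenspace onto the eigenspace of $o\eps=\tilde\eps$.
\end{proof}

\end{document}
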